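\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\pset}[1]{\mathcal{P}_{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hL}{\mathbb{L}^2}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lme}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{dfi}{Definition}
\theoremstyle{remark}
\newtheorem{assu}{Assumption}
\newtheorem{rmk}{Remark}

\title{A short proof of the Hoeffding decomposition\\ for dependent inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoeffding's decomposition splits a function of independent inputs into main effects and interactions. Il Idrissi, Bousquet, Gamboa, Iooss and Loubes extended it to dependent inputs under two assumptions, non-perfect functional dependence and non-degenerate stochastic dependence. Their proof is an induction that shows at each stage that a sum of subspaces is closed, followed by a separate argument for uniqueness. We prove the same theorem with no induction and no closedness argument. A three-line lemma, valid for arbitrary inputs, turns the decomposition into a linear system $(I+K)v=b$, and the two assumptions give $\norm{K}<1$. Existence and uniqueness follow together, along with a geometrically convergent series for the summands. The method is illustrated on three Gaussian inputs.
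\end{abstract}

\section{Introduction}

Let $X=(X_1,\dots,X_d)$ be a vector of random elements and let $G(X)$ be a real-valued, square-integrable function of $X$. Write $D=\{1,\dots,d\}$, and $\pset{A}$ for the set of subsets of $A\subseteq D$. For mutually independent inputs, Hoeffding \cite{Hoeffding} obtained an expansion
\begin{equation}\label{eq:hdmr}
G(X)=\sum_{A\in\pset{D}}G_A(X_A)
\end{equation}
into pairwise orthogonal terms, where $G_A$ depends only on $X_A=(X_i)_{i\in A}$. Variance-based sensitivity analysis rests on this expansion.

For dependent inputs, one asks only that each term be orthogonal to all functions of a proper subset of its own variables. Stone \cite{Stone}, Hooker \cite{Hooker}, Chastaing, Gamboa and Prieur \cite{Chastaing}, and recently Ferrere et al.\ \cite{Ferrere} study this problem under bounds on a joint density. Il Idrissi et al.\ \cite[Theorem 2]{IBGIL} need no density. They assume a condition on the intersections of the generated $\sigma$-algebras, and the positive definiteness of a matrix of angles modelled on Feshchenko's criterion for a sum of subspaces to be closed \cite{Feshchenko}. Their theorem can also be deduced from a decomposition theorem of Grinbaum-Reizes and Oppenheim \cite{GRO}, which was proved for use in group cohomology and builds on \cite{DJ,Kassabov}.

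We give a simpler proof of the theorem of \cite{IBGIL}, with the same hypotheses and the same conclusion. The original argument runs through a loop. The decomposition for a set of inputs requires a sum of subspaces to be closed, closedness requires an orthogonality property, and that property is derived from the decomposition for smaller sets. Our starting point is that the orthogonality property holds for any inputs, directly from the definitions. The same observation shows that \eqref{eq:hdmr} is equivalent to its normal equations, and the assumptions say that these can be solved by a Neumann series. The whole argument takes about half a page.

Several ingredients are borrowed. The bound of cross terms by a matrix of angles appears in \cite{Feshchenko} and \cite{IBGIL}. Normal equations of this form are those of backfitting \cite{BHT}, and related systems have been used to compute the summands of \eqref{eq:hdmr} \cite{Hooker,Chastaing}. Our lemma is a density statement of a kind known in other settings (see \cite[Section 9]{DDJO}, and \cite{SP} for subspaces indexed by a poset). Our contribution is to use it in place of the induction, the closedness lemma and the uniqueness argument. No result from these works is assumed in the proof.

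Section~\ref{sec:preli} sets up the framework, and Section~\ref{sec:proof} states and proves the theorem. Section~\ref{sec:obs} compares the proof with the earlier ones and derives a formula for the summands. Section~\ref{sec:gauss} treats a Gaussian example, and Section~\ref{sec:conclu} discusses the scope of the method.

\section{Framework and preliminaries}\label{sec:preli}

The symbol $\subset$ denotes strict inclusion. Direct sums are algebraic: $H=\bigoplus_B V_B$ means that the $V_B$ are subspaces of $H$ and that each element of $H$ equals $\sum_B v_B$ for exactly one choice of $v_B\in V_B$.

\subsection{Random inputs and their Lebesgue spaces}

The inputs $X_1,\dots,X_d$ are random elements on a probability space $(\Omega,\mathcal F,\mathbb P)$. For $A\in\pset{D}$, let $\sigma_A$ be the $\sigma$-algebra generated by $X_A$ and the null sets of $\mathcal F$. As in \cite{IBGIL}, every $\sigma_A$ thus contains the $\mathbb P$-trivial $\sigma$-algebra $\sigma_\emptyset$. Set
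\[
H_A:=\hL(\sigma_A),
\]
a closed subspace of the real Hilbert space $\hL(\mathcal F)$ with inner product $\ip{Y,Z}=\E[YZ]$. The orthogonal projector onto $H_A$ is the conditional expectation $\E_A:=\E[\,\cdot\mid\sigma_A]$. If $B\subseteq A$, then $H_B\subseteq H_A$. Since the null sets are included, every representative of an element of $H_A$ is $\sigma_A$-measurable, so that
\begin{equation}\label{eq:cap}
H_B\cap H_C=\hL(\sigma_B\cap\sigma_C).
\end{equation}

\subsection{Friedrichs' angle and the Feshchenko matrix}

\begin{dfi}[Friedrichs' angle]
For closed subspaces $M$ and $N$ of a Hilbert space, the cosine $c(M,N)$ of Friedrichs' angle is the smallest $c\geq0$ such that
\[
|\ip{y,z}|\leq c\norm{y}\norm{z}
\]
whenever $y\in M$ and $z\in N$ are both orthogonal to $M\cap N$.
\end{dfi}

\begin{dfi}[Feshchenko matrix \cite{IBGIL}]
The Feshchenko matrix of $X$ is the symmetric matrix $\Delta$, indexed by $\pset{D}$, with $\Delta(B,B)=1$ and $\Delta(B,C)=-c(H_B,H_C)$ for $B\neq C$. Its smallest eigenvalue is denoted by $\lambda$.
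\end{dfi}

\subsection{Bounded operators}

We use two textbook facts about a bounded operator $K$ on a Hilbert space \cite{Conway}. If $K$ is self-adjoint, then $\norm{K}=\sup_{\norm{v}\leq1}|\ip{Kv,v}|$. If $\norm{K}<1$, then $I+K$ is invertible, with inverse $\sum_{n\geq0}(-K)^n$.

\section{Generalized Hoeffding decomposition}\label{sec:proof}

\subsection{Assumptions on the dependence}

The two assumptions, and their names, are those of \cite{IBGIL}.

\begin{assu}[Non-perfect functional dependence]\label{a1}
$\sigma_B\cap\sigma_C=\sigma_{B\cap C}$ for all $B,C\in\pset{D}$.
\end{assu}

\begin{assu}[Non-degenerate stochastic dependence]\label{a2}
$\Delta$ is positive definite, that is, $\lambda>0$.
\end{assu}

\subsection{Proof of the main result}

Let $V_\emptyset:=H_\emptyset$, and let $V_B$ be the orthogonal complement of $\sum_{C\subset B}V_C$ in $H_B$:
\begin{equation}\label{eq:V}
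V_B:=\{Y\in H_B:\ Y\perp V_C\text{ for every }C\subset B\}.
\end{equation}
These are the spaces of \cite{IBGIL}. As orthogonal complements, they are closed for any inputs. Let $P_B$ be the orthogonal projector onto $V_B$.

\begin{thm}[{Direct-sum decomposition \cite[Theorem 2]{IBGIL}}]\label{thm:main}
Under Assumptions~\ref{a1} and~\ref{a2}, for every $A\in\pset{D}$,
\[
H_A=\bigoplus_{B\in\pset{A}}V_B .
\]
\end{thm}

The case $A=D$ is the decomposition of a model.

\begin{coro}[Orthocanonical decomposition]
Under Assumptions~\ref{a1} and~\ref{a2}, every square-integrable $G(X)$ has exactly one expansion \eqref{eq:hdmr} with $G_A(X_A)\in V_A$ for all $A$.
\end{coro}

The proof rests on one lemma, which needs neither assumption.

\begin{lme}\label{lme:key}
Let $A\in\pset{D}$ and $Y\in\hL(\mathcal F)$. If $Y\perp V_B$ for every $B\subseteq A$, then $Y\perp H_A$.
\end{lme}

\begin{proof}[Proof of Lemma~\ref{lme:key}]
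The spaces $V_B$, $B\subseteq A$, lie in $H_A$, so $\E_AY$ is orthogonal to them as well. Orthogonality to those with $B\subset A$ means, by \eqref{eq:V}, that $\E_AY\in V_A$. Since also $\E_AY\perp V_A$, we get $\E_AY=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $A\in\pset{D}$ and $Y\in H_A$, and let $B$ and $C$ range over $\pset{A}$. The families $v=(v_B)_B$ with $v_B\in V_B$ form a Hilbert space, with $\norm{v}^2=\sum_B\norm{v_B}^2$. We show that exactly one of them has sum $Y$.

\medskip\noindent\textbf{Normal equations.}
The residual $Y-\sum_Cv_C$ lies in $H_A$. By Lemma~\ref{lme:key}, it vanishes if and only if every $P_B$ annihilates it. Hence
\begin{equation}\label{eq:normal}
Y=\sum_Cv_C\iff (I+K)v=(P_BY)_B,
\qquad\text{where }(Kv)_B:=\sum_{C:\,C\neq B}P_Bv_C .
\end{equation}
If $\norm{K}<1$, then $I+K$ is invertible and there is exactly one solution.

\medskip\noindent\textbf{Norm of $K$.}
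For $B\neq C$, we claim that
\begin{equation}\label{eq:pair}
|\ip{v_B,v_C}|\leq c(H_B,H_C)\norm{v_B}\norm{v_C}.
\end{equation}
If one of the two sets contains the other, the left-hand side is zero by \eqref{eq:V}. Otherwise, every subset of $B\cap C$ is a proper subset of both, so \eqref{eq:V} and Lemma~\ref{lme:key} show that $v_B$ and $v_C$ are orthogonal to $H_{B\cap C}$. This space equals $H_B\cap H_C$ by Assumption~\ref{a1} and \eqref{eq:cap}, and \eqref{eq:pair} is then the definition of Friedrichs' angle.

The operator $K$ is bounded, and it is self-adjoint because $\ip{Kv,w}=\sum_{B\neq C}\ip{v_C,w_B}$. Let $x\in\mathbb R^{\pset{D}}$ have entries $\norm{v_B}$ on $\pset{A}$ and $0$ elsewhere. Summing \eqref{eq:pair} gives
\begin{equation}\label{eq:quad}
|\ip{Kv,v}|\leq x^\top(I-\Delta)\,x\leq(1-\lambda)\norm{v}^2 .
\end{equation}
Thus $\norm{K}\leq1-\lambda$, which is less than $1$ by Assumption~\ref{a2}.
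\end{proof}

\section{Some observations}\label{sec:obs}

The proof of Theorem~\ref{thm:main} is complete, and nothing below is needed for it.

\subsection{Comparison with the earlier proofs}

The proof in \cite{IBGIL} has four parts:
\begin{enumerate}
\item a lemma comparing Dixmier's and Friedrichs' angles, under an orthogonality hypothesis (Lemma 3 there);
\item a lemma showing that $\sum_{B\subset A}V_B$ is closed, by a quadratic estimate and a closed range theorem (Lemma 4 there);
\item an induction on $|A|$, which obtains the hypothesis of part 1 from the identity $H_{B\cap C}=\sum_{Z\subseteq B\cap C}V_Z$, and then uses part 2 to extend this identity to $A$;
\item a second quadratic estimate, showing that the sum is direct.
\end{enumerate}
We keep the inequality \eqref{eq:pair} and one quadratic estimate, \eqref{eq:quad}. These are the two places where the assumptions enter, once each. Lemma~\ref{lme:key} replaces the rest. Applied to $B\cap C$, it supplies the orthogonality before any decomposition is known, which removes the induction. Applied to $A$, it gives the equivalence \eqref{eq:normal}, so that no sum has to be shown closed and uniqueness needs no proof of its own.

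Feshchenko's theorem \cite[Theorem 2.1]{Feshchenko} could be cited for parts 2 and 4. It does not replace the induction, since it takes bounds such as \eqref{eq:pair} as its hypothesis and does not identify the sum with $H_A$.

The other route we know is \cite[Theorem 2.6]{GRO}, which decomposes the intersections of finitely many closed subspaces whose matrix of cosines is positive definite. Under Assumption~\ref{a1}, $H_A=\bigcap_{i\notin A}H_{D\setminus\{i\}}$ for $A\subset D$. That theorem therefore applies to the $d$ spaces $H_{D\setminus\{i\}}$, and it needs only the corresponding $d\times d$ submatrix of $\Delta$. It is stronger than Theorem~\ref{thm:main}, but its proof has to pass positive definiteness down to the cosine matrices of successive intersections. No such step occurs above.

\subsection{Hierarchical orthogonality}

\begin{prop}\label{prop:hier}
For arbitrary inputs and every $B\in\pset{D}$,
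\[
V_B=\{Y\in H_B:\ \E_{B\setminus\{i\}}Y=0\text{ for every }i\in B\}.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:hier}]
If $Y\in V_B$ and $i\in B$, then $Y\perp H_{B\setminus\{i\}}$ by Lemma~\ref{lme:key}. Conversely, each $V_C$ with $C\subset B$ lies in some $H_{B\setminus\{i\}}$ with $i\in B$.
\end{proof}

\subsection{A series for the oblique projections}

For $Y\in H_D$, let $Q_BY\in V_B$ be the component of $Y$ given by Theorem~\ref{thm:main}. The $Q_B$ are the canonical oblique projections of \cite{IBGIL}, where computing them is raised as a challenge. The proof expresses them through orthogonal projectors. The following is a componentwise form of the iteration in \cite[Theorems 2.1 and 2.2]{Feshchenko}.

\begin{prop}\label{prop:series}
Suppose that Assumptions~\ref{a1} and~\ref{a2} hold, and let $S:=\sum_{B\in\pset{D}}P_B$. Then $Q_B=\sum_{n\geq0}P_B(I-S)^n$ on $H_D$. More precisely, for $Y\in H_D$ and $N\geq0$,
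\[
\sum_{B\in\pset{D}}\Big\lVert Q_BY-\sum_{n=0}^{N-1}P_B(I-S)^nY\Big\rVert^2
\leq\frac{(1-\lambda)^{2N}}{\lambda}\norm{Y}^2 .
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:series}]
Take $A=D$, and write $b(Y):=(P_BY)_B$ and $v:=(Q_BY)_B$. The definition of $K$ gives $(I+K)\,b(Y)=b(SY)$, that is, $-K\,b(Y)=b((I-S)Y)$, for every $Y\in H_D$. Since $(I+K)v=b(Y)$,
\[
v-\sum_{n=0}^{N-1}b\big((I-S)^nY\big)=v-\sum_{n=0}^{N-1}(-K)^n(I+K)v=(-K)^Nv .
\]
Finally, $\norm{K}\leq1-\lambda$, and $\norm{Y}^2=\norm{v}^2+\ip{Kv,v}\geq\lambda\norm{v}^2$ by \eqref{eq:quad}.
\end{proof}

\section{Illustration with three Gaussian inputs}\label{sec:gauss}

The equivalence \eqref{eq:normal} uses neither assumption, so any bound $\norm{K}<1$ yields the decomposition. Let $X=(X_1,X_2,X_3)$ be a Gaussian vector with standard marginals, where $X_2$ is independent of $(X_1,X_3)$ and $\E[X_1X_3]=\rho\in[0,1)$. Kuskova, Zaytsev and Coppedge show that Assumption~\ref{a2} fails for $\rho\geq1/2$, and ask whether the decomposition still exists \cite[Proposition 2.7 and Problem (O1)]{KZC}. It does. This can be deduced from \cite{GRO}, or directly as follows.

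We use Gebelein's inequality \cite{Gebelein}: if $f(X_1)$ and $g(X_3)$ are centered and square-integrable, then $|\E[f(X_1)g(X_3)]|\leq\rho\norm{f(X_1)}\norm{g(X_3)}$.

\begin{prop}\label{prop:gauss}
For these inputs, the conclusion of Theorem~\ref{thm:main} holds for every $\rho\in[0,1)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Fix $A$ and a family $v$, and set $v_B=0$ for $B\notin\pset{A}$. If $2\in B$, then integrating out $X_2$ gives $\E_{\{1,3\}}v_B=\E_{B\setminus\{2\}}v_B$, which is zero by Proposition~\ref{prop:hier}. Hence $v_B\perp v_C$ when $2\in B$ and $2\notin C$. Nested pairs are orthogonal too, so
\[
\ip{Kv,v}=2\ip{v_{\{1\}},v_{\{3\}}}+2\ip{v_{\{1,2\}},v_{\{2,3\}}} .
\]
Gebelein's inequality applies to the first pair. The variables of the second pair are centered given $X_2$, by Proposition~\ref{prop:hier}. We apply the inequality to them conditionally on $X_2$, and then use the Cauchy--Schwarz inequality. Altogether,
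\[
|\ip{Kv,v}|\leq2\rho\norm{v_{\{1\}}}\norm{v_{\{3\}}}+2\rho\norm{v_{\{1,2\}}}\norm{v_{\{2,3\}}}\leq\rho\norm{v}^2 .
\]
Thus $\norm{K}\leq\rho<1$, and \eqref{eq:normal} has exactly one solution.
\end{proof}

\section{Discussion and future work}\label{sec:conclu}

The proof gives the Feshchenko matrix a concrete meaning: the entries of $I-\Delta$ bound the norms of the off-diagonal blocks of the normal equations. It uses the Boolean lattice only through inclusion and intersection. It therefore applies unchanged to closed subspaces $(H_a)$ of a Hilbert space indexed by a finite meet-semilattice, provided that $H_a\cap H_b=H_{a\wedge b}$ and that the analogue of $\Delta$ is positive definite. Such index sets are among the ordered structures suggested at the end of \cite{IBGIL}.

Two questions are left aside. The first is whether the $d\times d$ criterion of \cite{GRO} has an equally short proof. The second is statistical: Proposition~\ref{prop:series} assumes that the projectors $P_B$ are known, and the effect of estimating them from data remains to be studied.

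\begin{thebibliography}{99}

\bibitem{BHT}
A.~Buja, T.~Hastie and R.~Tibshirani.
Linear smoothers and additive models.
\emph{Ann. Statist.} 17 (1989), 453--510.

\bibitem{Chastaing}
G.~Chastaing, F.~Gamboa and C.~Prieur.
Generalized Hoeffding--Sobol decomposition for dependent variables -- application to sensitivity analysis.
\emph{Electron. J. Stat.} 6 (2012), 2420--2448.

\bibitem{Conway}
J.~B. Conway.
\emph{A Course in Functional Analysis}, 2nd edition.
Springer, 1990.

\bibitem{DDJO}
M.~W. Davis, J.~Dymara, T.~Januszkiewicz and B.~Okun.
Weighted $L^2$-cohomology of Coxeter groups.
\emph{Geom. Topol.} 11 (2007), 47--138.

\bibitem{DJ}
J.~Dymara and T.~Januszkiewicz.
Cohomology of buildings and their automorphism groups.
\emph{Invent. Math.} 150 (2002), 579--627.

\bibitem{Ferrere}
B.~Ferrere, N.~Bousquet, F.~Gamboa and J.-M. Loubes.
Generalized functional ANOVA: a complete theoretical framework.
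arXiv:2605.18422, 2026.

\bibitem{Feshchenko}
I.~Feshchenko.
When is the sum of closed subspaces of a Hilbert space closed?
arXiv:2012.08688, 2020.

\bibitem{Gebelein}
H.~Gebelein.
Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung.
\emph{Z. Angew. Math. Mech.} 21 (1941), 364--379.

\bibitem{GRO}
Z.~Grinbaum-Reizes and I.~Oppenheim.
Curvature criterion for vanishing of group cohomology.
arXiv:1912.05839, 2019.

\bibitem{Hoeffding}
W.~Hoeffding.
A class of statistics with asymptotically normal distribution.
\emph{Ann. Math. Statist.} 19 (1948), 293--325.

\bibitem{Hooker}
G.~Hooker.
Generalized functional ANOVA diagnostics for high-dimensional functions of dependent variables.
\emph{J. Comput. Graph. Statist.} 16 (2007), 709--732.

\bibitem{IBGIL}
M.~Il Idrissi, N.~Bousquet, F.~Gamboa, B.~Iooss and J.-M. Loubes.
Hoeffding decomposition of black-box models with dependent inputs.
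arXiv:2310.06567, 2023. Numbering and comparisons refer to the arXiv text.

\bibitem{Kassabov}
M.~Kassabov.
Subspace arrangements and property T.
\emph{Groups Geom. Dyn.} 5 (2011), 445--477.

\bibitem{KZC}
V.~V. Kuskova, D.~Zaytsev and M.~Coppedge.
When is interaction order identifiable?
arXiv:2612.32822, 2026.

\bibitem{SP}
G.~Sergeant-Perthuis.
Interaction decomposition for Hilbert spaces.
arXiv:2107.06444, 2021.

\bibitem{Stone}
C.~J. Stone.
The use of polynomial splines and their tensor products in multivariate function estimation.
\emph{Ann. Statist.} 22 (1994), 118--171.

\end{thebibliography}

\end{document}
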